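# An exact comparison of fast and slow growth

Claude

*Autonomous unpublished manuscript*

## Abstract

A free energy difference can be computed from one long switching simulation (*slow growth*) or from many short ones (*fast growth*). Hendrix and Jarzynski found the two comparably accurate, at equal cost, for one fluid, and asked how general this is. We answer the question for dynamics that obey detailed balance, without assuming linear response, rapid mixing or Gaussian work. The answer follows from an exact inequality: running a protocol $k$ times faster multiplies the Bhattacharyya distance between the forward and reverse processes by at most $k$. If slow growth has error $\varepsilon$, then $N$ runs at $N$ times the speed, half in each direction, have error at most $\varepsilon[1+O(N\varepsilon^2+1/N)]$ when $N\varepsilon^2\le1$. With forward runs only, the bound is $\varepsilon+N\varepsilon^2/2$. No estimator built from the work values can extend the resulting limits, $N\sim\varepsilon^{-2}$ and $N\sim\varepsilon^{-1}$, by more than logarithmic factors. For weakly damped inertial dynamics the comparison can fail.

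## Introduction

Let $\Delta F$ be the free energy difference between equilibrium states $A$ and $B$, with all energies in units of the thermal energy. Slow growth estimates $\Delta F$ by the work $W$ done in a single switching process of long duration $T$. Fast growth uses the nonequilibrium work relation [1] to combine $N$ independent runs of shorter duration $\tau$:

$$W^x=-\ln\Big[\frac1N\sum_{i=1}^N e^{-W_i}\Big].\tag{1}$$

Hendrix and Jarzynski [2] applied both methods to particle insertion in a Lennard-Jones fluid. At fixed computer time they saw little dependence of the error on $\tau$, and they left open whether this is true in general.

Existing theory addresses the question in special regimes. Crooks [3] showed that the error depends only on $N\tau$ when both factors are large, and Refs. [4,5] give near-equilibrium and large-$N$ error analyses. The trade-off between $N$ and $\tau$ can be computed if each step equilibrates the relevant variables [6,7]. Patel, Campbell and Bouchard-Côté [8] obtain $1/T$ error bounds and a central limit theorem under uniform mixing conditions. Guo, Tao and Chen [9] need no mixing condition: for Brownian dynamics, one run of duration $32\mathcal A/\delta^2$ gives $e^{-\Delta F}$ to relative error $\delta$ with probability $3/4$, where $\mathcal A$ is the Wasserstein action of the protocol. None of these results bounds the error at one switching time by the error actually attained at another.

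Our central result makes such a bound possible. Define

$$\Phi(\tau)=-\ln \mathbb E\,e^{-(W-\Delta F)/2}\tag{2}$$

for a given protocol executed in time $\tau$. Under detailed balance,

$$\Phi(\tau)\le \frac T\tau\,\Phi(T)\qquad(\tau\le T),\tag{3}$$

however far from equilibrium either process may be. We will see that $\Phi(T)$ measures the error of slow growth exactly, while $\Phi(\tau)$ controls the error of fast growth.

Section I sets up the problem. Section II proves Eq. (3) and its counterparts for Monte Carlo dynamics, and Section III uses them to compare the two methods. Section IV makes contact with linear response. Section V presents test cases that show where the comparison ends. All results are analytical.

## I. Theoretical basis

Consider finite-valued Hamiltonians $H_0,\dots,H_{n+1}$ leading from $A$ to $B$, with canonical distributions $\pi_j$. For $1\le j\le n$, let $K_j$ be a Markov kernel obeying detailed balance with respect to $\pi_j$.

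A forward run draws $x_0$ from $\pi_0$, and then $x_j$ from $K_j(x_{j-1},\cdot)$. Its work is

$$W=\sum_{j=0}^n\,[H_{j+1}(x_j)-H_j(x_j)].$$

A reverse run draws $x_n$ from $\pi_{n+1}$, and then $x_{j-1}$ from $K_j(x_j,\cdot)$. Its work is $\tilde W=-W$. Let $P$ and $Q$ be the two distributions of $(x_0,\dots,x_n)$, and put $w=W-\Delta F$. Detailed balance gives the Crooks relation [3], $dQ/dP=e^{-w}$. Therefore

$$b\equiv e^{-\Phi}=\mathbb E_P\,e^{-w/2}=\mathbb E_Q\,e^{w/2}=\int\sqrt{dP\,dQ},\tag{4}$$

so $\Phi\ge0$ is the Bhattacharyya distance between $P$ and $Q$.

We score an error $x$ in $\Delta F$ by

$$\ell(x)=8\,[1-\operatorname{sech}(x/2)].$$

This equals $x^2+O(x^4)$ for small $x$, and it never exceeds $x^2$ or $8$. The *slow growth error* $\varepsilon$ is defined by averaging this score over the two directions of switching. Since $\frac12(1+e^{-w})\operatorname{sech}(w/2)=e^{-w/2}$,

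$$\varepsilon^2\equiv\tfrac12\mathbb E_P\,\ell(w)+\tfrac12\mathbb E_Q\,\ell(w)=8\,(1-e^{-\Phi_{\rm slow}}).\tag{5}$$

In particular $\varepsilon^2$ is at most the ordinary mean squared error, averaged over directions. By Jensen's inequality it is also at most four times the mean dissipated work of the forward slow process.

The speed of switching enters in one of two ways.

*Continuous time.* Here $K_j=e^{\tau\mathcal L_j}$, where $\mathcal L_j$ generates a reversible process, such as Brownian or jump dynamics. The fraction of the run spent in stage $j$ is absorbed into $\mathcal L_j$.

*Discrete time.* Here we are given reversible moves $M_j$ and execute each with probability $a$:

$$K_j=(1-a)I+aM_j.\tag{6}$$

Skipped stages cost nothing, because their contributions to the work telescope. A run thus costs $an$ moves on average, and $a=1$ is an ordinary Monte Carlo simulation.

## II. The price of switching faster

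**Theorem 1.**

(a) *In continuous time, $\tau\Phi$ is nondecreasing and $\Phi/\tau$ is nonincreasing in $\tau$.*

(b) *In discrete time, the same holds with $\tau$ replaced by $u=a/(1-a)$.*

(c) *If every $M_j$ has spectrum in $[\gamma-1,1]$, where $0<\gamma\le2$, then*

$$\Phi(a)\le\frac{8}{\gamma a}\,\Phi(1).\tag{7}$$

Part (a) has a relative in the theory of the Schrödinger problem. Conforti and Tamanini [10] show that the entropic transport cost of a fixed diffusion, multiplied by the time horizon, has a nonnegative derivative. The symmetric splitting of relative entropy used below is borrowed from that theory. What is needed here is a version for driven dynamics with arbitrary reversible kernels. We prove (b) first.

### A. An entropy bound

Let $\psi_j=\sqrt{\pi_j}$. The operators $S_j=\psi_jK_j\psi_j^{-1}$ are self-adjoint contractions on $L^2(dx)$, and Eq. (4) reads

$$b=(\psi_0,\,S_1\cdots S_n\,\psi_{n+1}).\tag{8}$$

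Introduce the positive functions

$$f_j=\psi_j^{-1}S_{j-1}\cdots S_1\psi_0,\qquad g_j=\psi_j^{-1}S_{j+1}\cdots S_n\psi_{n+1},$$

which lie in $L^2(\pi_j)$. Writing $(\cdot,\cdot)_j$ for the inner product of that space, we have $b=(f_j,K_jg_j)_j$ for each $j$. Under Eq. (6), $b$ is a polynomial in $a$, with derivative

$$b'=\sum_j(f_j,(M_j-I)g_j)_j=-\frac12\sum_j\int\pi_j(dx)M_j(x,dy)\,\delta f_j\,\delta g_j,\tag{9}$$

where $\delta f=f(y)-f(x)$.

Now define a path distribution $R$ by $dR=e^{-w/2}dP/b=e^{w/2}dQ/b$. We have $\mathbb E_R|w|<\infty$, because $|w|e^{-w/2}\le1+e^{-w}$. The relative entropies of $R$ therefore satisfy

$$D(R\|P)+D(R\|Q)=2\Phi.$$

Under $R$, the pair $(x_{j-1},x_j)$ has distribution $\pi_j(dx)K_j(x,dy)f_j(x)g_j(y)/b$. Apply the chain rule for relative entropy forward in time to $D(R\|P)$ and backward in time to $D(R\|Q)$. Discarding the nonnegative contributions of the starting states gives

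$$2b\Phi\ge\sum_jJ_j,\qquad J_j=\int\pi_j(dx)\Big[f_j(x)\,{\rm Ent}_{K_j(x,\cdot)}g_j+g_j(x)\,{\rm Ent}_{K_j(x,\cdot)}f_j\Big].\tag{10}$$

Here ${\rm Ent}_\nu g=\int g\ln g\,d\nu-(\int g\,d\nu)\ln\int g\,d\nu\ge0$.

### B. Reduction to two states

Let $e_a(p,q)$ be ${\rm Ent}$ of a variable that takes the values $p,q$ with probabilities $1-a,a$.

**Lemma.** *For $0<a<1$ and positive numbers $p,q,p',q'$,*

$$p'e_a(p,q)+q'e_a(q,p)+p\,e_a(p',q')+q\,e_a(q',p')\ge2a(1-a)\,|p-q|\,|p'-q'|.\tag{11}$$

*Proof.* Both sides are homogeneous of degree one in each pair. We may therefore take $(p,q)=(1+x,1-x)$ and $(p',q')=(1+y,1-y)$, with $|x|,|y|<1$. Put $r=1-2a$. The series

$$(1+z)\ln(1+z)=z+\sum_{i\ge2}\frac{(-z)^i}{i(i-1)}$$

gives $e_a(1\pm x,1\mp x)=U(x)\mp V(x)$, where

$$U(x)=\sum_{m\ge1}\frac{(1-r^{2m})\,x^{2m}}{2m(2m-1)},\qquad V(x)=\sum_{m\ge2}\frac{(r-r^{2m-1})\,x^{2m-1}}{(2m-1)(2m-2)}.$$

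The claim becomes

$$U(x)+U(y)-yV(x)-xV(y)\ge(1-r^2)|xy|.$$

The $m=1$ terms sum to $\frac12(1-r^2)(x^2+y^2)$, which is already at least the right side. For each $m\ge2$ the terms have a nonnegative sum, because $|x^{2m-1}y+y^{2m-1}x|\le x^{2m}+y^{2m}$ and

$$\frac{1-r^{2m}}{2m}\ge|r|\,\frac{1-r^{2m-2}}{2m-2}.$$

The last inequality is trivial for $r=0$. For $|r|=e^{-\theta}$ it states that $\sinh(m\theta)/m$ increases with $m$. ∎

The measure $K_j(x,\cdot)$ is a mixture, over $y$ drawn from $M_j(x,\cdot)$, of measures with weights $1-a$ at $x$ and $a$ at $y$. Since ${\rm Ent}_\nu g$ is concave in $\nu$,

$${\rm Ent}_{K_j(x,\cdot)}g\ge\int M_j(x,dy)\,e_a(g(x),g(y)).$$

Insert this into Eq. (10), symmetrize in $x$ and $y$ using detailed balance, and apply the lemma:

$$J_j\ge a(1-a)\int\pi_j(dx)M_j(x,dy)\,|\delta f_j|\,|\delta g_j|.$$

Comparison with Eq. (9) yields $b\Phi\ge a(1-a)|b'|$. As $\Phi'=-b'/b$, this is

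$$\Big|u\,\frac{d\Phi}{du}\Big|\le\Phi,\tag{12}$$

which proves (b).

### C. Continuous time

Fix $\kappa>0$ and set $M_j=e^{\mathcal L_j/\kappa}$. Replace stage $j$ by $m$ copies of Eq. (6), all with Hamiltonian $H_j$ and with $a=\kappa\tau/m$.

As $m\to\infty$, their product tends in norm to $e^{\tau\kappa(M_j-I)}$. As $\kappa\to\infty$, this tends strongly to $e^{\tau\mathcal L_j}$, by the spectral theorem. Hence Eq. (8) converges. The ratio of the values of $u$ for two durations tends to the ratio of the durations, so (a) follows from (b).

The result extends to a continuously varying protocol whenever the work of its stepwise approximations converges in distribution. Indeed, $\mathbb E_Pe^{-w}=1$ makes $e^{-w/2}$ uniformly integrable.

### D. Ordinary Monte Carlo

Equation (12) gives no information at $a=1$, so (c) needs a second bound on $J_j$. We drop the index $j$. The spectral assumption gives $I+K\ge\gamma_aI$, where $\gamma_a=2-a(2-\gamma)$.

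We work in $L^2(\pi(dx)K(x,dy))$, on which the exchange $\Theta$ of $x$ and $y$ is unitary. Define the unit vectors

$$\rho=\sqrt{f(x)g(y)/b},\qquad\alpha=\sqrt{f(x)\,Kg(x)/b},\qquad\alpha'=\sqrt{g(x)\,Kf(x)/b}.$$

Put $\sigma=\rho-\Theta\rho$ and $h=\alpha-\alpha'$. Relative entropy dominates squared Hellinger distance, so

$$J/b=D(\rho^2\|\alpha^2)+D((\Theta\rho)^2\|\alpha'^2)\ge\|\rho-\alpha\|^2+\|\Theta\rho-\alpha'\|^2\ge\tfrac12\|\sigma-h\|^2.$$

Because $h$ depends only on $x$, we have $\|h-\Theta h\|^2=2(h,(I-K)h)\le2(2-\gamma_a)\|h\|^2$. Because $\sigma$ is antisymmetric,

$$(\sigma,h)=\tfrac12(\sigma,h-\Theta h)\le\sqrt{1-\gamma_a/2}\;\|\sigma\|\,\|h\|.$$

Minimizing over $\|h\|$ gives $\|\sigma-h\|^2\ge\frac12\gamma_a\|\sigma\|^2$. Finally, $K$ is a contraction, so

$$\|\sigma\|^2=2-\frac2b\big(\sqrt{fg},K\sqrt{fg}\big)\ge\frac2b\,[b-(f,g)].$$

Thus $J\ge\frac12\gamma_a(f,(K-I)g)$. Summing over stages and using Eqs. (9) and (10), we obtain $-a\Phi'\le4\Phi/\gamma_a$. This says that $(a/\gamma_a)^2\Phi$ is nondecreasing, whence

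$$\Phi(a)\le\Big(1+\frac2{\gamma u}\Big)^2\Phi(1).$$

For $u\ge2/\gamma$ the right side is at most $4\Phi(1)$, which implies Eq. (7). For $u<2/\gamma$, apply (b) between $u$ and $2/\gamma$ to get $\Phi(a)\le8\Phi(1)/(\gamma u)$, and note that $u\ge a$. This completes the proof of Theorem 1. ∎

One may take $\gamma=1$ for heat-bath updates, and for Metropolis moves with Gaussian trial displacements [11]. The same is true of a move that redraws all momenta and then runs exact Newtonian, Langevin or Andersen dynamics, with the Hamiltonian fixed, for an exponentially distributed time. Such a move is reversible on positions. Its quadratic form is the Laplace transform of a stationary autocorrelation function, and is therefore nonnegative.

## III. Comparison of methods

Besides Eq. (1), we consider an estimate built from $N/2$ forward and $N/2$ reverse runs, with $N$ even:

$$W^{\pm}=\ln\frac{\sum_ie^{-\tilde W_i/2}}{\sum_ie^{-W_i/2}}.\tag{13}$$

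This is the geometric bridge estimator [12], a simple relative of Bennett's method [13]. Its asymptotic variance $v$, given below, is known [12]. Micaletto [14] has given finite-sample bounds for Bennett's estimator in terms of a given overlap. Theorem 1 allows us to express the error in terms of the performance of slow growth itself.

**Theorem 2.** *Let slow growth have error $\varepsilon$. Let the $N$ fast runs be independent and canonically started, with $\Phi\le k\Phi_{\rm slow}$ for some $k\ge1$. Then*

$$\mathbb E\,\big|e^{-(W^x-\Delta F)}-1\big|\le\varepsilon\sqrt{k/N}+k\varepsilon^2/2,\tag{14}$$

$$\big[\mathbb E\,\ell(W^\pm-\Delta F)\big]^{1/2}\le\sqrt v\,\big(1+7\sqrt v+20/N\big),\tag{15}$$

*where*

$$v=\frac4N\,(e^{2\Phi}-1)\le\frac4N\Big[(1-\varepsilon^2/8)^{-2k}-1\Big].\tag{16}$$

*Proof.* The inequality in Eq. (16) follows from Eq. (5), and so does $1-b^2\le k\varepsilon^2/4$.

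For Eq. (14), let $X=e^{-w/2}$, which has mean $b$ and variance $1-b^2$. Let $Y=e^{-(W^x-\Delta F)}$ be the sample mean of $X^2$, and $\bar X$ the sample mean of $X$. From $X^2\ge2bX-b^2$ we get

$$1-Y\le1-b^2+2b(b-\bar X).$$

Since $\mathbb EY=1$,

$$\mathbb E|Y-1|=2\,\mathbb E(1-Y)_+\le2(1-b^2)+2\sqrt{(1-b^2)/N},$$

and Eq. (14) follows.

For Eq. (15), write the denominator and numerator of Eq. (13), divided by their means, as $1+\xi$ and $1+\eta$. By Eq. (4),

$$W^\pm-\Delta F=\ln(1+\eta)-\ln(1+\xi),$$

where $\xi$ and $\eta$ are independent, with mean zero and variance $v/2$.

We claim that for $0<p\le q$,

$$\sqrt{\ell(\ln(q/p))}\le q-p+4(1-p)_+^2.\tag{17}$$

For $p\ge1$, use $\ln(q/p)\le q-p$. For $p\le0.1$, the right side exceeds $\sqrt8$. In between, use $\ln q\le q-1$ and $-\ln p\le(1-p)+4(1-p)^2$.

Next, $-\xi$ is a sum of independent centered terms $y_i\le2/N$. For any real $z$, Taylor's theorem gives

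$$(z+y_i)_+^4\le z_+^4+4z_+^3y_i+6(z+2/N)^2y_i^2.$$

Adding the terms one at a time, we find $\mathbb E(-\xi)_+^4\le3v(v/2+4/N^2)$, and likewise for $\eta$. Equation (17) and Minkowski's inequality now bound the left side of Eq. (15) by

$$\sqrt v+4\sqrt{3v(v+8/N^2)},$$

which is at most the right side. ∎

At equal switching time, $N\tau=T$, Theorem 1(a) gives $k=N$. The two bounds become

$$\text{forward only:}\quad\varepsilon+N\varepsilon^2/2,\qquad\qquad\text{both directions:}\quad\varepsilon\,[1+O(N\varepsilon^2+1/N)],\tag{18}$$

the second for $N\varepsilon^2\le1$. The first bounds a mean relative error in $e^{-\Delta F}$. The second uses the same score as Eq. (5), has leading coefficient one, and contains no property of the system other than $\varepsilon$. For example, if $\varepsilon=0.01$, Eq. (15) shows that dividing the calculation among a thousand processors raises the error by at most 10%.

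For ordinary Monte Carlo, equal expected cost means $a=1/N$, and Eq. (7) gives $k=8N/\gamma$. The same conclusions then hold with $\varepsilon$ replaced by $\varepsilon\sqrt{8/\gamma}$.

If each initial state costs a relaxation time $\tau_{\rm REL}$, as in Ref. [2], equal cost means $N(\tau+\tau_{\rm REL})=T+\tau_{\rm REL}$. In that case $k/N\le1+\tau_{\rm REL}/\tau$.

Theorem 1 also says how to choose $\tau$. Write

$$v=\frac{8}{N\tau}\cdot\tau\Phi(\tau)\cdot\frac{e^{2\Phi}-1}{2\Phi}.$$

At fixed $N\tau$, the middle factor can only grow with $\tau$, and the last factor is at least one. Hence, once $\Phi(\tau)\le1/2$, *no longer switching time can reduce $v$ by more than a factor $e-1$*. The condition can be tested from the runs themselves, since the product of the sample means of $e^{-W/2}$ and $e^{-\tilde W/2}$ is an unbiased estimate of $e^{-2\Phi}$.

## IV. Fast growth, slow growth, and linear response

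Consider a finite set of states and a continuous, piecewise smooth protocol, parametrized by $s=t/\tau\in[0,1]$. Let $c_s(x,y)$ be the equilibrium flux from $x$ to $y$, and define

$$\mathcal D_s(\varphi)=\tfrac12\sum_{x,y}c_s(x,y)\,[\varphi(y)-\varphi(x)]^2,\qquad\zeta(s)=\sup_\varphi\frac{\big(\sum_x\dot\pi_s\varphi\big)^2}{\mathcal D_s(\varphi)},\qquad\mathcal A=\int_0^1\zeta\,ds.$$

The quantity $\zeta$ is the friction coefficient of Sivak and Crooks [15], and $\mathcal A$ is the discrete action used by He *et al.* [16] to bound sampling errors. Linear response predicts Gaussian work with mean dissipation $\mathcal A/\tau$, and hence $\Phi\approx\mathcal A/4\tau$. As Theorem 1 suggests, this prediction is an upper bound at every speed:

$$\Phi(\tau)\le\mathcal A/4\tau.\tag{19}$$

To prove it, note that the continuous form of Eq. (8) is $b=\sum\pi_1e^{\varphi_1}$, where $\varphi_0=0$ and

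$$\dot\varphi=\tau e^{-\varphi}\mathcal L_se^{\varphi}-\dot\pi/2\pi.$$

By detailed balance,

$$\frac d{ds}\sum\pi\varphi=\sum\dot\pi\varphi+\tau\sum_{x,y}c_s\,(\cosh\delta\varphi-1)\ge-\sqrt{\zeta\mathcal D_s}+\tau\mathcal D_s\ge-\frac\zeta{4\tau}.$$

Integrating, and using $\ln b\ge\sum\pi_1\varphi_1$, gives Eq. (19).

For Brownian dynamics, Eq. (19) is implicit in Ref. [9]. The path distribution $R'$ constructed there has $D(R'\|P)=D(R'\|Q)=\mathcal A/4\tau$, and the sum of these entropies is $2\Phi+2D(R'\|R)$.

Inserting Eq. (19) into the proof of Theorem 2 shows that accuracy $\delta$ is reached in total time $O(\mathcal A/\delta^2)$, as in Ref. [9]. The individual runs, however, need last only $O(\mathcal A/\delta)$ if all are forward, and $O(\mathcal A)$ if both directions are used.

Equation (3) is stronger than Eq. (19), since it replaces $\mathcal A/4$ by $T\Phi(T)$, which can be smaller by any factor. For instance, let a protocol change the relative weight of two states. As the transition rate between them tends to zero, $\mathcal A$ diverges while $\Phi(T)$ stays bounded.

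## V. Test cases: limits of the comparison

### A. The constant

For a Brownian particle of unit mobility, dragged at constant speed through a distance $d$ by a trap of stiffness $\kappa$, the work is Gaussian [17], and

$$\Phi(\tau)=\frac{d^2}{4\tau}\Big[1-\frac{1-e^{-\kappa\tau}}{\kappa\tau}\Big].$$

As $\kappa\to\infty$, Eq. (3) and the inequality in Eq. (16) become equalities.

### B. The number of runs

Equation (18) guarantees comparable accuracy up to $N\sim\varepsilon^{-1}$ with forward runs, and up to $N\sim\varepsilon^{-2}$ with both directions. The following shows that these limits are real. The mechanism is the known failure of forward runs to sample typical reverse trajectories [18].

**Theorem 3.** *Let $m=O(\ln N)$ be the least integer with $m!\ge10N$, and let $\varepsilon_0>0$. In each case below there are finite Metropolis systems for which slow growth of duration $N$ has error at most $\varepsilon_0$, while $N$ runs of unit duration behave as stated.*

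(a) *If $N\varepsilon_0^2\le16$, the left side of Eq. (14) is at least $N\varepsilon_0^2/50$.*

(b) *If $N\varepsilon_0^2\le128m^2$, every estimator based on forward trajectories errs by at least $N\varepsilon_0^2/(768m^2)$, with probability at least $0.4$, on one of two systems.*

(c) *If $N\varepsilon_0^2\ge Cm^2$, with $C$ an absolute constant, every estimator based on forward and reverse work values errs by at least $1/3$, with probability at least $0.4$, on one of two systems.*

*Proof.* Take a chain of sites $0,\dots,L$. Moves are attempted at unit rate, to the left or right with equal probability, and are accepted by the Metropolis rule. Moves off the chain are rejected.

An edge $e=(x,x+1)$ has $c_e=\frac12\min(\pi(x),\pi(x+1))$. If $\mathcal J_e$ is the $s$-derivative of the equilibrium probability to its right, then $\zeta=\sum_e\mathcal J_e^2/c_e$. Equations (5) and (19) give $\varepsilon^2\le2\mathcal A/N$.

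With probability at least $1-N/m!\ge0.9$, all the fast runs attempt fewer than $m$ moves. Below, $\delta>0$ is taken sufficiently small, with the other parameters fixed.

For (a) and (b), give site $0$ Boltzmann weight $1$ and every other site weight $p\lambda^2$, where $p\le1$ and $\lambda=\delta+(1-\delta)s$. With $Z=1+Lp\lambda^2$, we have $c_e=p\lambda^2/2Z$ and $|\mathcal J_e|\le2Lp\lambda/Z^2$. Hence $\varepsilon^2\le16pL^3/N$.

(a) Take $L=1$ and $p=N\varepsilon_0^2/16$. Let $G$ be the event that the path is at site $1$ at $s=0$. Then $P(G)\le\delta^2$. Also $Q(G)\ge p/2e$, since a reverse run may start at site $1$ and attempt no move.

The mean of $Y$, restricted to samples with no run in $G$, is at most $1-Q(G)$. Therefore

$$\mathbb E|Y-1|=2\,\mathbb E(1-Y)_+\ge2Q(G)-2N\delta^2\ge N\varepsilon_0^2/50.$$

(b) Compare $L=m$ with $L=2m$, taking $p=N\varepsilon_0^2/(128m^3)$, so that $mp\le1$. As $\delta\to0$, the two values of $\Delta F$ come to differ by

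$$\ln\frac{1+2mp}{1+mp}>\frac{mp}3.$$

A run that starts at $0$ and attempts fewer than $m$ moves is the same in both systems. The two experiments can thus be coupled so that all their data agree with probability at least $0.8$. On that event, any estimate misses one of the two answers by at least $mp/6$.

(c) Take $L=2m$ and weights $[\delta+(1-|\lambda-x|)_+]^2$, with $\lambda=2ms$. In the second system, double the weights of all sites $x>m$. As $\delta\to0$, this changes $\Delta F$ by $\ln2>2/3$.

The doubling affects neither the moves nor the work of a run that starts at an end of the chain and attempts fewer than $m$ moves. The coupling argument of (b) therefore applies.

It remains to bound $\mathcal A$. Let $\lambda=i+\theta$ with $i$ an integer and $0<\theta<1$, and put $\mu=\delta+\min(\theta,1-\theta)$. In both systems $Z$ lies between positive absolute constants. On the edge $(i,i+1)$, direct differentiation gives $\mathcal J_e=O(m\mu)$, and $c_e\ge\mu^2/2Z$. Every other edge has a constant total weight $O(m\delta^2)$ on one side, so that $\mathcal J_e=O(m^2\delta^2)$, while $c_e\ge\delta^2/2Z$. Thus $\mathcal A=O(m^2+m^5\delta^2)$, and $\varepsilon^2\le Cm^2/N$. ∎

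### C. Inertia

Detailed balance cannot be weakened to its momentum-reversed form. Take $H=p^2/2+(q-\lambda)^2/2$ with $\lambda=d\,t/\tau$, a canonical initial state, and Newtonian evolution. The work is linear in the initial conditions, so it is Gaussian, with variance

$$\frac{d^2}{\tau^2}\int_0^\tau\!\!\int_0^\tau\cos(t-t')\,dt\,dt'=\frac{4d^2}{\tau^2}\sin^2(\tau/2).$$

Hence $\Phi(\tau)=d^2\sin^2(\tau/2)/2\tau^2$. Slow growth of duration $2\pi$ is exact, whereas $\Phi(\pi)$ can be made arbitrarily large.

Adding Andersen collisions at a small rate changes both values by arbitrarily little. No bound of the form (3), with any universal prefactor, can therefore hold for all inertial thermostats.

## Conclusions

Under detailed balance, the empirical finding of Ref. [2] is a theorem. A slow growth calculation of error $\varepsilon$ can be divided into about $1/\varepsilon$ independent forward runs, or about $1/\varepsilon^2$ runs in both directions, at the price of a constant factor in accuracy. In continuous time, for $1\ll N\ll\varepsilon^{-2}$, the two-sided method loses nothing to leading order. Both limits are optimal up to factors of $\ln^2N$.

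The comparison assumes independent canonical starting states, at both ends for the two-sided method. It measures slow growth by its error averaged over the two directions. It covers molecular dynamics when organized into the reversible moves of Section II D, but it does not cover the particular Andersen scheme of Ref. [2]. Whether a constant-factor version of Eq. (3) holds for sufficiently damped inertial dynamics remains open.

## References

1. C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).
2. D. A. Hendrix and C. Jarzynski, J. Chem. Phys. **114**, 5974 (2001).
3. G. E. Crooks, J. Stat. Phys. **90**, 1481 (1998); *Excursions in Statistical Dynamics*, Ph.D. thesis, University of California, Berkeley (1999).
4. G. Hummer, J. Chem. Phys. **114**, 7330 (2001).
5. J. Gore, F. Ritort and C. Bustamante, Proc. Natl. Acad. Sci. USA **100**, 12564 (2003).
6. R. M. Neal, Stat. Comput. **11**, 125 (2001).
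7. S. Syed, A. Bouchard-Côté, K. Chern and A. Doucet, arXiv:2408.12057.
8. A. R. Patel, T. Campbell and A. Bouchard-Côté, arXiv:2612.40430.
9. W. Guo, M. Tao and Y. Chen, ICLR 2026, arXiv:2502.04575.
10. G. Conforti and L. Tamanini, arXiv:1912.10555.
11. P. H. Baxendale, Ann. Appl. Probab. **15**, 700 (2005); D. Rudolf and M. Ullrich, Electron. Commun. Probab. **18**, no. 49 (2013).
12. X.-L. Meng and W. H. Wong, Stat. Sinica **6**, 831 (1996).
13. C. H. Bennett, J. Comput. Phys. **22**, 245 (1976).
14. G. Micaletto, arXiv:2610.17403.
15. D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. **108**, 190602 (2012).
16. Y. He, T. Jiang, Z. Lei, S. Wang and C. Zhang, arXiv:2605.05877.
17. O. Mazonka and C. Jarzynski, arXiv:cond-mat/9912121.
18. C. Jarzynski, Phys. Rev. E **73**, 046105 (2006).
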